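\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}

\begin{document}

\title{Local homogeneity and dimension via nested balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"aenm\"aki, Rajala, and Suomala that local homogeneity controls the upper local dimension of a measure on a doubling metric space. The proof follows a single chain of nested balls, chosen by the pigeonhole principle. It yields the full quantitative theorem, with an explicit threshold for the resolution that does not depend on the doubling constant.
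\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Many geometric conditions on a measure, such as porosity, imply that almost all of the mass of a small ball lies in a few much smaller balls. One would like to turn this information into an upper bound for the dimension. For sets, the corresponding step is an iterated covering argument. For measures, some mass is left uncovered at every scale, and these losses accumulate. Indeed, a mean porous measure may vanish on every mean porous set; see \cite{BJJKRSS}.

K\"aenm\"aki, Rajala, and Suomala \cite{KRS} introduced local homogeneity to deal with this difficulty. Their main theorem concerns an arbitrary measure $\mu$ on a doubling metric space and exponents $0<m<s$. It says that if $\delta$ is small, then around almost every point with $\udimloc(\mu,x)>s$ there are arbitrarily small scales $r$ at which one sees at least $\delta^{-m}$ disjoint balls of radius $\delta r$, each carrying a definite proportion of the mass. Consequently, the upper local dimension is almost everywhere at most the local homogeneity dimension. These are \cite[Theorems 3.8 and 3.5]{KRS}, and the results of that paper on conical densities and porosity rest on the former.

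The proof in \cite{KRS} goes through the $L^q$-spectrum. Moment sums over packings are localised, estimated by H\"older's inequality, and reassembled by splitting overlapping families of balls into packings. Iteration bounds an $L^q$-dimension, and the Borel--Cantelli lemma then bounds the local dimension; see \cite[Lemmas 2.1, 3.2, 3.4, 3.6, and 3.7]{KRS}. The only other proof we know of is due to Sahlsten, Shmerkin, and Suomala \cite[Theorem 1.1]{SSS}. It is set in Euclidean spaces, where it also produces a positive proportion of good scales, a refinement not considered here. It uses random translations of the dyadic grid and local entropy averages \cite{HS}, which rely on the law of large numbers for martingale differences.

The purpose of this note is to prove the theorem of \cite{KRS} without these tools. To a ball $B$ of radius $r$ we attach a weight $w(B)$, a weighted geometric mean of $cr^s$ and the measure of an enlargement of $B$. In Lemma \ref{lem:step} we show that, where the homogeneity is small, the inequality $\mu(E\cap B)>w(B)$ passes from $B$ to some smaller ball. Repeating this step leads to a point of $E$ at which the $s$-dimensional density ratios are bounded from below over as long a range of scales as we wish. This proves the quantitative result, Theorem \ref{thm:main}, and the dimension bound, Theorem \ref{thm:homodim}, follows. The balls in our coverings may overlap freely, and no result from the literature is needed.

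Several ideas are borrowed. Separating heavy balls from light ones, and using a factor $\eps^q$ to offset the number of light balls, comes from \cite[Lemmas 3.6 and 3.7]{KRS}. Geometric means of size and mass, summed over cubes, were used by Bourgain \cite{Bourgain} and by Beliaev et al.\ \cite[Lemma 3.2]{BJJKRSS}. A subadditive ratio of one mass to a small power of another appears in Mendel's work on ultrametric subsets \cite{Mendel}, following Bartal. The descent is modelled on the classical bisection argument. What we add is a covering with two different radii under which the total weight does not increase, and the observation that one chain of balls then suffices.

\section{Preliminaries} \label{sec:notation}

\subsection{Basic notation}
Our setting is that of \cite{KRS}. Balls $B(x,r)$ in a metric space $(X,d)$ are closed and have a specified centre and radius, and $\Lambda B(x,r)$ means $B(x,\Lambda r)$. The space is \emph{doubling} with constant $N$ if $N$ balls of radius $r/2$ always suffice to cover a ball of radius $r$. Such a space is separable. If $0<\delta<1$ and $M=N^{\lceil\log_2(2/\delta^2)\rceil}$, then
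\begin{equation} \label{eq:cover}
  \text{each } F\subset B(x,r) \text{ is covered by at most $M$ balls of radius $\delta^2r$ centred in } F.
\end{equation}
Indeed, cover $B(x,r)$ by $M$ balls of radius $\delta^2r/2$, and take as a centre one point of $F$ from each ball that meets $F$.

By a \emph{measure} we mean a Borel regular outer measure that is finite on bounded sets. For arbitrary sets $E_1\subset E_2\subset\cdots$ we have the standard identity
\begin{equation} \label{eq:increasing}
  \mu\Bigl(\bigcup_j E_j\Bigr)=\lim_{j\to\infty}\mu(E_j).
\end{equation}
It reduces to the Borel case on replacing $E_j$ by $\bigcap_{i\ge j}C_i$, where $C_i\supset E_i$ is a Borel set with $\mu(C_i)=\mu(E_i)$. Thus no questions of measurability will arise.

\subsection{Local dimension and local homogeneity}
The \emph{upper local dimension} of $\mu$ at $x$ is
\[
  \udimloc(\mu,x)=\limsup_{r\downarrow0}\frac{\log\mu\bigl(B(x,r)\bigr)}{\log r}.
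\]
All we need to know about it is that $\udimloc(\mu,x)>s$ implies
\begin{equation} \label{eq:density}
  \liminf_{r\downarrow0}r^{-s}\mu\bigl(B(x,r)\bigr)=0.
\end{equation}

For $\Lambda>1$ and $\delta,\eps,r>0$, let $\hom^\Lambda_{\delta,\eps,r}(\mu,x)$ be the largest number of pairwise disjoint balls $B(y,\delta r)$ such that
\[
  y\in B(x,r)\quad\text{and}\quad\mu\bigl(B(y,\delta r)\bigr)>\eps\mu\bigl(B(x,\Lambda r)\bigr).
\]
This number can only grow when $\eps$ decreases. The \emph{local $\delta$-homogeneity} and the \emph{local homogeneity dimension} are
\[
  \hom^\Lambda_\delta(\mu,x)=\lim_{\eps\downarrow0}\limsup_{r\downarrow0}\hom^\Lambda_{\delta,\eps,r}(\mu,x),
  \qquad
  \dim^\Lambda_{\hom}(\mu,x)=\liminf_{\delta\downarrow0}\frac{\log\hom^\Lambda_\delta(\mu,x)}{-\log\delta},
\]
with $\log0$ read as $0$ in the last formula.

\section{Main results} \label{sec:main}

We begin with the qualitative form of the result.

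\begin{theorem}[{\cite[Theorem 3.5]{KRS}}] \label{thm:homodim}
Let $X$ be a doubling metric space and $\Lambda>1$. Every measure $\mu$ on $X$ satisfies $\udimloc(\mu,x)\le\dim^\Lambda_{\hom}(\mu,x)$ at $\mu$-almost every point $x$.
\end{theorem}

We deduce it from Theorem \ref{thm:main} at the end of the section. First we fix the constants. Given $0<m<s$ and $\Lambda>1$, set
\begin{equation} \label{eq:delta0}
  \delta_0=\min\Bigl\{2^{-(2s+1)/(s-m)},\ \frac{\Lambda-1}{2\Lambda},\ \frac1\Lambda\Bigr\}<\frac14.
\end{equation}
For $0<\delta<\delta_0$, let $M$ be as in \eqref{eq:cover}, and define $q\in(0,1)$ and $\eps_0=\eps_0(\delta,N)>0$ by
\begin{equation} \label{eq:eps0}
  (2\delta)^q=\tfrac12,\qquad M\eps_0^q=\tfrac12.
\end{equation}
Given a measure $\mu$ and a constant $c>0$, the \emph{weight} of a ball $B$ of radius $r$ is
\[
  w(B)=(cr^s)^{1-q}\mu(\Lambda B)^q.
\]
The following lemma holds for every value of $c$.

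\begin{lemma} \label{lem:step}
If $E\subset X$ and $B=B(x,r)$ satisfy $\mu(E\cap B)>w(B)$ and $\hom^\Lambda_{\delta,\eps_0,r}(\mu,x)\le\delta^{-m}$, then there is a ball $B'$, centred in $E$ and of radius $2\delta r$ or $\delta^2r$, such that
\[
  \Lambda B'\subset\Lambda B\quad\text{and}\quad\mu(E\cap B')>w(B').
\]
\end{lemma}

\begin{proof}
Call a point $y\in E\cap B$ \emph{heavy} if $\mu\bigl(B(y,\delta r)\bigr)>\eps_0\mu(\Lambda B)$, and \emph{light} otherwise. A maximal disjoint family of balls $B(y,\delta r)$ with heavy centres has at most $\delta^{-m}$ members, and the corresponding balls $B(y,2\delta r)$ cover the heavy points. By \eqref{eq:cover}, at most $M$ balls $B(y,\delta^2r)$ with light centres cover the light points.

Every ball $B'$ in the resulting covering of $E\cap B$ satisfies $\Lambda B'\subset\Lambda B$, since $1+2\Lambda\delta\le\Lambda$. If its centre is heavy, this gives
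\[
  w(B')\le(2\delta)^{s(1-q)}w(B)=(4\delta)^sw(B).
\]
If its centre $y$ is light, then $\Lambda B'\subset B(y,\delta r)$ because $\Lambda\delta\le1$, and so $w(B')\le\eps_0^qw(B)$. By \eqref{eq:delta0} and \eqref{eq:eps0}, both $\delta^{-m}(4\delta)^s$ and $M\eps_0^q$ are at most $\frac12$. Summing over the covering, we get
\[
  \sum_{B'}w(B')\le\bigl(\delta^{-m}(4\delta)^s+M\eps_0^q\bigr)w(B)\le w(B)<\mu(E\cap B)\le\sum_{B'}\mu(E\cap B').
\]
Hence $\mu(E\cap B')>w(B')$ for at least one $B'$.
\end{proof}

We can now prove the quantitative theorem. It contains \cite[Theorem 3.8]{KRS}, in which $\delta_0$ is also allowed to depend on $N$, and $\eps_0$ on $m$.

\begin{theorem} \label{thm:main}
Let $X$ be a doubling metric space with constant $N$, and let $0<m<s$ and $\Lambda>1$. Take $\delta_0=\delta_0(m,s,\Lambda)$ from \eqref{eq:delta0}, let $0<\delta<\delta_0$, and take $\eps_0=\eps_0(\delta,N)$ from \eqref{eq:eps0}. If $\mu$ is a measure on $X$, then at $\mu$-almost every point $x$ with $\udimloc(\mu,x)>s$ we have
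\[
  \limsup_{r\downarrow0}\hom^\Lambda_{\delta,\eps,r}(\mu,x)\ge\delta^{-m}\qquad\text{for all } 0<\eps\le\eps_0.
\]
\end{theorem}

\begin{proof}
By monotonicity, it is enough to consider $\eps=\eps_0$. If the claim fails, then there are $r_0>0$ and a set $A$ with $\mu(A)>0$ such that every $x\in A$ satisfies \eqref{eq:density} and
\[
  \hom^\Lambda_{\delta,\eps_0,r}(\mu,x)\le\delta^{-m}\qquad\text{for all } 0<r\le r_0.
\]
By separability, $\mu(A\cap B_0)>0$ for some ball $B_0=B(x_0,r_0)$ with $x_0\in A$. Choose the constant $c>0$ in the weight so small that $\mu(A\cap B_0)>w(B_0)$. By \eqref{eq:density}, each $x\in A$ has a radius $0<\roo(x)<r_0$ with
\begin{equation} \label{eq:thin}
  \mu\bigl(B(x,2\Lambda\roo(x))\bigr)\le c\bigl(\delta^2\roo(x)\bigr)^s.
\end{equation}
By \eqref{eq:increasing}, we may fix $j\in\N$ so large that the set $E=\{x\in A:\roo(x)\ge1/j\}$ still satisfies $\mu(E\cap B_0)>w(B_0)$.

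Starting from $B_0$, apply Lemma \ref{lem:step} repeatedly until the radius is at most $1/j$. This produces balls $B_k=B(x_k,r_k)$, $k=1,\ldots,n$, with $x_k\in E$, $r_n\le1/j$, and
\[
  r_k\ge\delta^2r_{k-1},\qquad\Lambda B_k\subset\Lambda B_{k-1},\qquad\mu(E\cap B_k)>w(B_k).
\]
The last inequality implies $\mu(\Lambda B_k)>(cr_k^s)^{1-q}\mu(\Lambda B_k)^q$, and therefore
\begin{equation} \label{eq:thick}
  \mu(\Lambda B_k)>cr_k^s.
\end{equation}
Put $\roo=\roo(x_n)$, so that $r_n\le\roo<r_0$, and let $k$ be the first index with $r_k\le\roo$. Then $r_k>\delta^2\roo$. Moreover, $x_n\in\Lambda B_k$, whence $\Lambda B_k\subset B(x_n,2\Lambda\roo)$. Now \eqref{eq:thin} gives $\mu(\Lambda B_k)\le c(\delta^2\roo)^s<cr_k^s$, contradicting \eqref{eq:thick}.
\end{proof}

The null set in Theorem \ref{thm:main} may depend on $\delta$. In passing to the limit, we therefore use the theorem only for dyadic values of $\delta$.

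\begin{proof}[Proof of Theorem \ref{thm:homodim}]
We first note that
\begin{equation} \label{eq:compare}
  \hom^\Lambda_{\delta',\eps,r}(\mu,x)\le N^3\hom^\Lambda_{\delta,\eps,r}(\mu,x)\qquad\text{if }\delta'\le\delta\le2\delta'.
\end{equation}
Indeed, take a family of balls counted on the left, enlarge their radii to $\delta r$, and select a maximal disjoint subfamily. This subfamily is admissible on the right. Every original centre lies within $4\delta'r$ of a selected centre. As the original centres are more than $\delta'r$ apart, a ball of radius $4\delta'r$ contains at most $N^3$ of them.

Discard the null sets of Theorem \ref{thm:main} for all rational $0<m<s$ and all $\delta=2^{-i}<\delta_0(m,s,\Lambda)$. Let $x$ be a remaining point, and let $m$ and $s$ be rationals with $0<m<s<\udimloc(\mu,x)$. Then $\hom^\Lambda_{2^{-i}}(\mu,x)\ge2^{im}$ for all large $i$. By \eqref{eq:compare}, $\hom^\Lambda_\delta(\mu,x)\ge N^{-3}\delta^{-m}$ for all small $\delta$, and so $\dim^\Lambda_{\hom}(\mu,x)\ge m$. Since this holds for every such $m$, and $\dim^\Lambda_{\hom}(\mu,x)\ge0$ in any case, the theorem follows.
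\end{proof}

\section{Further remarks} \label{sec:remarks}

\begin{remark}
(1) The application to $k$-porous measures in \cite[\S4.2]{KRS} needs more than the existence of $\delta_0$: it uses a threshold that is at worst exponentially small in $1/(s-m)$. This can be read off from \eqref{eq:delta0}. If $s\le S$, then $\delta_0\ge\gamma^{1/(s-m)}$ for a constant $\gamma=\gamma(S,\Lambda)\in(0,1)$.

(2) The additivity of $\mu$ enters only through \eqref{eq:increasing}. Theorems \ref{thm:homodim} and \ref{thm:main} thus hold, with the same proofs, for every outer measure that is finite on bounded sets and satisfies \eqref{eq:increasing}, whether or not the Borel sets are measurable.
\end{remark}

\end{document}
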